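# Minimax rates for active classification under margin and entropy conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the minimax rate of active learning when the Bayes set lies in a class with bracketing entropy of order $w^{-\rho}$ and the noise satisfies Tsybakov's margin condition with exponent $\kappa$. Let $\chi=\max\{\rho,\,2+(\rho-2)/\kappa\}$. If $\kappa+\rho>2$, then $n$ labels give excess risk $n^{-1/\chi}$ for every such class, and this is optimal whenever the entropy bound is sharp. No disagreement coefficient enters. For Hölder smooth decision boundaries the same rate holds for all $\kappa$ and $\rho$. These bounds match up to constants, except for a logarithmic factor at $\rho=2$. Our procedures repeatedly fit a pair of one-sided windows, as in edge estimation, and continue to sample only between the windows. Adaptation to the exponents costs at most a logarithmic factor.

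## 1. Introduction

In many classification problems unlabelled observations are plentiful, while every label has a price. For randomly sampled labels, the theory of Mammen and Tsybakov [18] and Tsybakov [22] describes the difficulty of the problem by two numbers. These are the exponent $\rho$ of the bracketing entropy of a class containing the Bayes set, and the exponent $\kappa$ of the margin condition. For $\rho<1$, excess risk $\epsilon$ costs $\epsilon^{-2-(\rho-1)/\kappa}$ labels. In this paper we find the corresponding rates when the statistician may choose sequentially which observations are labelled.

The best general bound known to us is due to Hanneke [9] and Koltchinskii [15]; see also [13]. For $\rho<1$ it states that, up to logarithms,
$$
\theta(\epsilon^{1/\kappa})\,\epsilon^{-2-(\rho-2)/\kappa}\tag{1}
$$
labels suffice, where $\theta$ is the disagreement coefficient. For classes such as the convex sets, $\theta(v)$ can be as large as $1/v$, and then (1) gives no gain over random sampling. Even for smooth boundaries, Wang [23] showed that $\theta(v)$ is of order $v^{-\rho/(1+\rho)}$.

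For smooth boundaries, Castro and Nowak [6] proved the lower bound $\epsilon^{-2-(\rho-2)/\kappa}$. They attained it up to a logarithm under a much stronger noise condition, which prescribes the size of the regression function at every point in terms of the distance to the boundary. Locatelli et al. [17] gave an adaptive procedure under a pointwise condition of this kind. Minimax results under the ordinary margin condition are available for Vapnik–Chervonenkis (VC) classes [11, 12] and for smooth regression functions [10, 19]. We recall that a sequel to [10] on smooth boundaries was announced, but we know of no available version.

Thus, to our knowledge, a polynomial gap has remained in the original framework of [18, 22], even for twice differentiable boundaries in the plane. We close it. The factor $\theta$ in (1) can be removed for smooth boundaries. If $\kappa+\rho>2$ it can be removed for all classes, whereas for $\kappa+\rho<2$ this is impossible. We also cover $\rho\ge1$, where a new regime appears for $\rho>2$.

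Our procedures resemble the rotated difference kernel method [20, 21], from which Bengs et al. [4] obtained confidence bands for the edge of an image. There, two one-sided windows are shifted and rotated until they lie on opposite sides of the edge. We leave a gap between the windows, classify the points inside the windows irrevocably, and repeat the fit within the gap. The gap need not contain the true boundary. This is what frees the analysis from the disagreement coefficient.

Several ingredients are borrowed. Sampling in shrinking neighbourhoods of an estimated boundary is used in [2, 7, 16], and sampling where a partial classifier abstains in [25]. Removing noise by sequential tests on repeated labels goes back to Kääriäinen [14]. Hanneke and Yang [12] truncate such tests at varying lengths and simulate repeated labels by the cells of a fine partition.

Section 2 describes the model and the procedures, and Section 3 states the results. Examples follow in Section 4 and remaining questions in Section 5. Section 6 contains the proofs.

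We write $P_U=P(\cdot\mid U)$. The symbol $|\cdot|$ is also used for cardinality and Lebesgue measure, and $\triangle$ is the symmetric difference. Positive constants $c,C$ may change from line to line and depend only on the constants in the assumptions. We write $a\asymp b$ if $ca\le b\le Ca$.

## 2. Model and notation

Let $(Z_i,Y_i)$, $i\ge1$, be independent copies of $(Z,Y)\in\mathcal X\times\{-1,1\}$. Let $P$ be the law of $Z$, and put $f(z)=\mathrm E(Y\mid Z=z)$. We assume that there is a set $G^*$ in a given class $\mathcal G$ such that $f\ge0$ on $G^*$ and $f\le0$ outside $G^*$. The classifier which predicts $1$ on a set $G$ has excess risk
$$
\mathcal E(G)=\int_{G\triangle G^*}|f|\,dP .
$$
An *active procedure* sees the pool $Z_1,Z_2,\ldots$, sequentially requests at most $n$ of the labels, and returns a set $\hat G$. It may randomize.

By taking the next pool point in a set $U$, a procedure can sample from $P_U$. From a reserved part of the pool it can compute $P(U)$. We describe our procedures as if they could also observe several independent labels at one sampled point. Lemma 2 shows how to simulate this.

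A *window pair* $B=(B^+,B^-)$ consists of two disjoint subsets of $\mathcal X$. Its *gap* is $\Gamma(B)=\mathcal X\setminus(B^+\cup B^-)$. It *fits* $G$ if $B^+\subset G$ and $B^-\cap G=\emptyset$. The basic example, for points $z=(x,y)\in[0,1]^{d-1}\times[0,1]$, is
$$
B^+_{q,w}=\{y<q(x)-w\},\qquad B^-_{q,w}=\{y>q(x)+w\},\tag{2}
$$
where $q$ is a polynomial. For linear $q$ these are two one-sided windows with variable location and slope. The *conflict set* of $B$ is
$$
(B^+\times\{-1\})\cup(B^-\times\{1\})\subset\mathcal X\times\{-1,0,1\}.
$$

**The window fit.** The routine $\mathrm{Fit}(U,\mathcal B,\tau,\beta,\delta)$ takes a set $U$, a family $\mathcal B$ of window pairs, and numbers $\tau\in(0,1]$ and $\beta,\delta\in(0,1/2]$. Let $H\ge1$ bound the VC dimension of the conflict sets. Put $K=\lfloor\log_2(1/\tau)\rfloor$ and, for $k\in\{0,\ldots,K\}$,
$$
s_k=2^k\tau,\qquad \beta_k=\frac{\beta}{2^k(k+1)^2},\qquad m_k=\Big\lceil \frac{8}{s_k^{2}}\ln\frac{8^{k+2}}{\beta}\Big\rceil,\qquad n_k=\Big\lceil \frac{C_*}{\beta_k}\Big(H\ln\frac1{\beta_k}+\ln\frac{4^k}{\delta}\Big)\Big\rceil ,
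$$
where $C_*$ is a large absolute constant.

The *test of level $k$* at a point $z$ runs through the stages $l=K,K-1,\ldots,k$. At stage $l$ it averages $m_l$ new labels at $z$. If the average has absolute value at least $s_l/2$, the test stops and returns its sign. If this never happens, the test returns $0$.

*Batch $k$* consists of $n_k$ independent points from $P_U$, each paired with the result of a test of level $k$. A window pair *passes* batch $k$ if its conflict set contains at most $n_k\beta_k/8$ elements of the batch. The routine returns a pair in $\mathcal B$ that passes all of the batches $k_0,\ldots,K$, with $k_0\in\{0,\ldots,K+1\}$ as small as possible.

Both procedures below have tuning parameters $0<\epsilon\le\Delta\le1/2$ and use a decreasing geometric sequence of widths $w_j\le1$. Let $J$ be the last index with $w_J\ge\epsilon$. For $j\le J$ put
$$
v_j=\min(w_j,\Delta),\qquad a_j=\big[1+\min\{|\ln(w_j/\Delta)|,\ \ln(w_j/\epsilon)\}\big]^{-2},\qquad \tau_j=a_j\epsilon/v_j .\tag{3}
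$$

**Procedure I (general classes).** For each $w\in(0,1]$, let $\mathcal B(w)$ be a finite family of pairs whose gaps have probability at most $w$. We use $H=\max\{1,\log_2|\mathcal B(w)|\}$. Put $w_j=2^{-j}$ and $U_0=\mathcal X$. As long as $P(U_j)\ge\epsilon$, round $j$ computes
$$
B_j=\mathrm{Fit}\big(U_j,\ \mathcal B(w_{j+1}),\ \tau_j,\ \min\{1/2,\,v_j/P(U_j)\},\ \epsilon\big).
$$
It classifies $U_j\cap B_j^+$ as $1$ and $U_j\cap B_j^-$ as $-1$, and sets $U_{j+1}=U_j\cap\Gamma(B_j)$. Since $P(U_j)\le w_j$, there is no round after round $J$. The remaining points are classified as $1$. If the $n$ labels do not suffice, the procedure returns $\emptyset$.

**Procedure II (smooth boundaries).** Let $\mathcal X=[0,1]^d$. Further inputs are $\gamma>0$, $L\ge1$, a degree $r$ and a density bound $c_3\le1$. Put
$$
w_j=L2^{-j\gamma},\qquad A=3(8d)^r+1,\qquad \beta=c_3^2\,2^{-\gamma-4}/A,
$$
and let $j_0$ be the first index with $w_{j_0}\le1/3$. For $j=j_0,\ldots,J$ and each dyadic cube $Q\subset[0,1]^{d-1}$ of side $2^{-j}$, we compute a polynomial $q_Q$ as follows.

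If $j=j_0$, let $T_Q=Q\times[0,1]$. Otherwise let $\bar q$ be the polynomial of the parent cube, truncated to take values in $[0,1]$, and let
$$
T_Q=\{(x,y)\in Q\times[0,1]:\ |y-\bar q(x)|\le(2^\gamma A+1)w_j\}.
$$
Then $q_Q$ is the polynomial selected by
$$
\mathrm{Fit}\big(T_Q,\ \{B_{q,w_j}:\deg q\le r\},\ \tau_j,\ \beta,\ v_j/(2w_j)\big).
$$
The conflict sets are $\{(x,y,S):S(y-q(x))-w_j>0\}$. They are positivity sets of a finite-dimensional vector space of functions, so $H$ depends only on $d$ and $r$.

A point $(x,y)$ is classified at the first level $j$ at which $|y-q_Q(x)|>Aw_j$ for the cube $Q\ni x$. It receives the class $1$ if $y<q_Q(x)$, and $-1$ otherwise. If there is no such level, it receives the class $1$.

**Remark 1 (Sign tests).** The contrast in [4] is a difference of window averages, which suits an edge with a jump. Here $|f|$ may be large only in a thin layer around the boundary, and the two halves of this layer can cancel in any thicker window. We therefore use signs at single points. Batches with large $k$ look for rare points with large $|f|$, and batches with small $k$ look for frequent points with small $|f|$.

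## 3. Asymptotic theory

We use the following assumptions.

**Assumption 1 (Margin).** For some $\kappa\ge1$ and $c_0\in(0,1]$, we have $P(|f|<c_0u^{\kappa-1})\le u$ for all $u\in(0,1]$.

**Assumption 2 (Entropy).** For some $\rho,c_1>0$ and every $w\in(0,1]$, there is a family $\mathcal B(w)$ of at most $\exp(c_1w^{-\rho})$ window pairs with gaps of probability at most $w$, such that every $G\in\mathcal G$ is fitted by one of them.

**Assumption 3 (Packing).** For some $c_2>0$ and all small $w$, the class $\mathcal G$ contains at least $\exp(c_2w^{-\rho})$ sets with pairwise distances $P(G\triangle G')\ge w$.

**Assumption 4 (Smoothness).** We have $\mathcal X=[0,1]^d$ with $d\ge2$, and $P$ has a density with values in $[c_3,1/c_3]$. The class $\mathcal G$ consists of all sets $\{y\le g(x)\}$ for which $g:[0,1]^{d-1}\to[0,1]$ is $r=\lceil\gamma\rceil-1$ times differentiable and
$$
|g(x')-g_x(x')|\le L\|x'-x\|_\infty^\gamma\quad\text{for all }x,x'.
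$$
Here $g_x$ is the Taylor polynomial of degree $r$ at $x$, and $L\ge1$. We put $\rho=(d-1)/\gamma$.

**Remark 2 (Assumptions).**

(i) For $\kappa>1$, Assumption 1 is the usual condition $P(|f|\le t)\le Ct^{1/(\kappa-1)}$. For $\kappa=1$ it says that $|f|\ge c_0$ almost surely. It does not restrict where $|f|$ is small.

(ii) Assumption 2 is the bracketing entropy condition of [22], without the restriction $\rho<1$. Assumption 3 says that the exponent $\rho$ is sharp, and is used only for lower bounds.

(iii) Assumption 4 implies Assumptions 2 and 3, by the classical entropy bounds in [8, Chapter 8].

For fixed $P$ and $\mathcal G$, the *maximal risk* of a procedure is the supremum of $\mathrm E\,\mathcal E(\hat G)$ over all $G^*\in\mathcal G$ and all corresponding $f$ that satisfy Assumption 1. Let $\mathcal R_n$ be its infimum over active procedures with $n$ labels. Put
$$
\chi=\max\Big\{\rho,\ 2+\frac{\rho-2}{\kappa}\Big\},\qquad\text{so that}\qquad
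n^{-1/\chi}=\begin{cases}n^{-\kappa/(2\kappa+\rho-2)},&\rho\le2,\\ n^{-1/\rho},&\rho\ge2.\end{cases}
$$
All statements below hold for sufficiently large $n$.

**Theorem 1.** *Under Assumptions 1 and 2, if $\kappa+\rho>2$ and $\rho\ne2$, then*
$$
\mathcal R_n\le Cn^{-1/\chi}.
$$
*For all $\kappa\ge1$ and $\rho>0$, we have $\mathcal R_n\le(\ln n)^C\,n^{-1/\max(1,\chi)}$.*

Note that $\chi>1$ if and only if $\kappa+\rho>2$. For smooth boundaries this restriction is not needed.

**Theorem 2.** *Under Assumptions 1 and 4, we have $\mathcal R_n\le Cn^{-1/\chi}$ if $\rho\ne2$, and $\mathcal R_n\le(\ln n)^Cn^{-1/\chi}$ if $\rho=2$.*

**Theorem 3.** *Consider the model under Assumption 1.*

*(i) Under Assumptions 2 and 3, $\mathcal R_n\ge cn^{-1/\chi}$.*

*(ii) Suppose that $\mathcal G$ contains $\emptyset$ and, for some $c_4>0$ and every $N$, contains $N$ disjoint sets of probability at least $c_4/N$. Then $\mathcal R_n\ge c/n$.*

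*(iii) Under Assumptions 2 and 3, every procedure that uses only the labels $Y_1,\ldots,Y_n$ has maximal risk at least $cn^{-1/\chi_0}$, where $\chi_0=\max\{1+\rho,\ 2+(\rho-1)/\kappa\}$.*

*Parts (i) and (ii) remain true if labels may be requested at arbitrary points of $\mathcal X$.*

**Remark 3 (Rates of convergence and optimality).** Let $\rho\neq2$. Then $\mathcal R_n\asymp n^{-1/\chi}$ for smooth boundaries, and also for every class with sharp entropy exponent $\rho>2-\kappa$. Since $\chi_0>\max(1,\chi)$ for all $\kappa$ and $\rho$, active sampling improves on random sampling by a power of $n$ for every class that satisfies Assumptions 2 and 3.

For $\kappa+\rho<2$ the entropy does not determine the rate. Indeed, add to the class of Assumption 4 all strips $I\times[0,1]^{d-1}$, where $I$ is a possibly empty interval. This leaves $\rho$ unchanged, but by Theorems 1 and 3(ii) the rate becomes $1/n$ up to logarithms.

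**Remark 4 (Pointwise noise conditions).** The model of [6] requires $|f(x,y)|\asymp|y-g(x)|^{\kappa-1}$, which implies Assumption 1. For $\rho<2$, Theorem 2 shows that this stronger condition does not improve the rate, and it removes the logarithm from the upper bound in [6]. For $\rho>2$ and $\kappa>1$, Theorem 3 shows that the rate of [6] does not extend to Assumption 1.

**Theorem 4.** *There is an active procedure, depending only on $n$ and the families $\mathcal B(w)$, whose maximal risk is at most $(\ln n)^Cn^{-1/\max(1,\chi)}$ whenever Assumptions 1 and 2 hold. There is an active procedure, depending only on $n$ and $d$, whose maximal risk is at most $(\ln n)^Cn^{-1/\chi}$ whenever Assumptions 1 and 4 hold.*

## 4. Examples

Let $P$ be uniform on $[0,1]^d$ with $d\ge2$. The convex sets satisfy Assumptions 2 and 3 with $\rho=(d-1)/2$. The monotone sets, or lower layers, satisfy them with $\rho=d-1$; see [8, Chapter 8]. The table gives the exponent of $1/\epsilon$ in the number of labels for $\kappa=2$. The bound (1) applies only for $\rho<1$.

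| Class | $\rho$ | Random sampling, lower bound | Bound (1), worst case | Active sampling, exact |
|---|---|---|---|---|
| Smooth boundary, $\gamma=2$, $d=2$ | 1/2 | 7/4 | 17/12 | 5/4 |
| Convex, $d=2$ | 1/2 | 7/4 | 7/4 | 5/4 |
| Convex, $d=3$, or monotone, $d=2$ | 1 | 2 | – | 3/2 |
| Convex, $d=4$ | 3/2 | 5/2 | – | 7/4 |
| Monotone, $d=4$ | 3 | 4 | – | 3 |

The convex sets also satisfy the hypothesis of Theorem 3(ii). Their minimax rate is therefore $n^{-1/\max(1,\chi)}$, up to logarithms, for all $d\ge2$ and $\kappa\ge1$.

## 5. Discussion

We have shown that for $\kappa+\rho>2$ the margin and entropy exponents determine the polynomial rate of active learning, as they do for random sampling. Logarithmic gaps remain at $\rho=2$ and, for general classes, when $\kappa+\rho\le2$. We do not characterize the classes that admit rates faster than $1/n$.

Our proofs use that the Bayes set belongs to $\mathcal G$. The bound (1) has versions without this assumption, and we do not know whether Theorem 1 extends to them. Finally, we count only labels. Procedure I may need a very large pool and searches over exponentially many pairs, whereas Procedure II solves only local problems of fixed dimension.

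## 6. Proofs

### 6.1. Notation

By Assumption 1, the quantile function of $|f(Z)|$ is at least $c_0u^{\kappa-1}$. Hence, for every measurable $D$ and every nonincreasing $\psi\ge0$,
$$
\int_D\psi(|f|)\,dP\le\int_0^{P(D)}\psi(c_0u^{\kappa-1})\,du,\qquad \int_D|f|\,dP\ge\frac{c_0}{\kappa}P(D)^\kappa.\tag{4}
$$
We take $\epsilon$ and $\Delta$ to be small powers of two with $c_0\Delta^\kappa/2<\epsilon\le c_0\Delta^\kappa$. Then $\epsilon\le\Delta$, $\tau_j\le1$ and $\epsilon^{-\chi}\asymp\Delta^{2-\rho}\epsilon^{-2}+\epsilon^{-\rho}$. From (3) we obtain
$$
\sum_j\tau_jv_j=\epsilon\sum_ja_j\le C\epsilon,\tag{5}
$$
$$
\tau_j\le c_0\Delta^{\kappa-1}\quad\text{and}\quad P(|f|<\tau_j)\le\Delta\qquad\text{if }w_j\ge\Delta.\tag{6}
$$
The label counts will be bounded by the sums
$$
S(\zeta)=\sum_{j\le J}w_j^{-\rho}\,(w_j/v_j)^\zeta\,\ln^2(3w_j/v_j)\,\tau_j^{-2},\qquad \zeta\in[0,1].
$$

**Lemma 1.** *If $\zeta<\rho$ and $\rho\ne2$, then $S(\zeta)\le C\epsilon^{-\chi}$. In all cases,*
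$$
S(\zeta)\le C\ln^7(1/\epsilon)\,(\epsilon^{-\chi}+\Delta^{2-\zeta}\epsilon^{-2}).
$$

*Proof.* The $j$th term equals
$$
\Delta^{2-\rho}\epsilon^{-2}(w_j/\Delta)^{\zeta-\rho}a_j^{-2}\ln^2(3w_j/\Delta)\quad\text{if }w_j\ge\Delta,\qquad\quad w_j^{2-\rho}\epsilon^{-2}a_j^{-2}\ln^23\quad\text{if }w_j<\Delta .
$$
We have $a_j^{-2}\le(1+|\ln(w_j/\Delta)|)^4$. Since the $w_j$ are geometric, the terms of the first kind sum to at most $C\Delta^{2-\rho}\epsilon^{-2}$ if $\zeta<\rho$. So do those of the second kind if $\rho<2$. If $\rho>2$, the bound $a_j^{-2}\le(1+\ln(w_j/\epsilon))^4$ shows that the terms of the second kind sum to at most $C\epsilon^{-\rho}$.

For the second claim, there are at most $C\ln(1/\epsilon)$ terms, and their logarithmic factors are at most $C\ln^6(1/\epsilon)$. The remaining factor is monotone in $w_j$ on $[\epsilon,\Delta]$ and on $[\Delta,1]$. Its values at $\epsilon$, $\Delta$ and $1$ are $\epsilon^{-\rho}$, $\Delta^{2-\rho}\epsilon^{-2}$ and $\Delta^{2-\zeta}\epsilon^{-2}$. ∎

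### 6.2. Simulation of repeated labels

Consider a finite partition of $\mathcal X$. Call a cell *mixed* if it meets both $G^*$ and its complement, and *pure* otherwise. For every $\omega>0$ there is a partition whose mixed cells have total probability at most $\omega$ for all $G^*\in\mathcal G$.

Under Assumption 2, take the partition generated by $\mathcal B(\omega)$. Its mixed cells lie in the gap of any pair that fits $G^*$. Under Assumption 4 the functions $g$ satisfy $|g(x)-g(x')|\le C\|x-x'\|_\infty^{\min(\gamma,1)}$, so cubes of side at most $c\,\omega^{1/\min(\gamma,1)}$ will do.

**Lemma 2.** *Consider a procedure that samples points from laws $P_U$ with $P(U)\ge\iota$, observes one or more independent labels at each point, and uses at most $n$ labels. Suppose that its maximal risk is at most $R$ when $c_0$ is replaced by $2^{-\kappa}c_0$. Then there is an active procedure with $n$ labels and maximal risk at most $R+(1+n/\iota)\omega$.*

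*Proof.* Answer each request at $z$ by the label of a new pool point from the cell of $z$. Let $G$ be the resulting output. Draw one more unlabelled point from each cell of positive probability, and give the whole cell the class that $G$ assigns to this point.

Let $\tilde f$ be the cell average of $f$ on pure cells of positive probability, and let $\tilde f=f$ elsewhere. Then $\tilde f\ge0$ on $G^*$ and $\tilde f\le0$ outside $G^*$. On a pure cell, $|\tilde f|$ is the average of $|f|$. Markov's inequality within each cell therefore gives $P(|\tilde f|<t/2)\le2P(|f|<t)$. Taking $t=c_0(u/2)^{\kappa-1}$ shows that $\tilde f$ satisfies Assumption 1 with the constant $2^{-\kappa}c_0$.

The simulated run can be coupled with a run of the given procedure on $\tilde f$ until a sampled point falls in a mixed cell. This happens with probability at most $n\omega/\iota$. Hence
$$
\mathrm E\int_{G\triangle G^*}|\tilde f|\,dP\le R+n\omega/\iota .
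$$
Given $G$, a pure cell $V$ is finally misclassified with probability $P_V(G\triangle G^*)$. Its expected contribution to the excess risk is thus
$$
P_V(G\triangle G^*)\int_V|f|\,dP=\int_{V\cap(G\triangle G^*)}|\tilde f|\,dP.
$$
The mixed cells contribute at most $\omega$. ∎

We may take $\iota=\epsilon$ for Procedure I. For Procedure II we have $|T_Q|\ge w_j|Q|$, so we may take $\iota=c_3\epsilon2^{-J(d-1)}$. With $\omega=\epsilon\iota/n$, the additional risk is at most $2\epsilon$. In the proofs of Theorems 1 and 2 we therefore allow repeated labels, and we write $c_0$ for $2^{-\kappa}c_0$.

### 6.3. Properties of the window fit

We use the following consequence of Vapnik's inequality for relative deviations [1]. Let $\mu_N$ be the empirical measure of $N\ge H$ independent draws from $\mu$, and let $\mathcal C$ be a suitably measurable class of VC dimension at most $H$. Then
$$
\Pr\{\exists F\in\mathcal C:\ \mu(F)\ge\eta,\ \mu_N(F)<\mu(F)/2\}\le4(2eN/H)^He^{-N\eta/16}.\tag{7}
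$$
For a window pair $B$, let $D(B)=(B^+\setminus G^*)\cup(B^-\cap G^*)$ be the set that it misclassifies.

**Lemma 3.** *Suppose that some $B^*\in\mathcal B$ fits $G^*$. Let $\hat B=\mathrm{Fit}(U,\mathcal B,\tau,\beta,\delta)$ and $D=D(\hat B)$.*

*(i) For each $k\in\{0,\ldots,K\}$, with probability at least $1-3\delta4^{-k}$ we have $P_U(D\cap\{|f|\ge s_k\})\le\beta_k$.*

*(ii) There is a random variable $\Xi\ge0$ with $\mathrm E\,\Xi\le12\delta$ such that*
$$
\int_D|f|\,dP_U\le\tau\,\{P_U(|f|<\tau)+4\beta+\Xi\}.
$$

*Proof.* By Hoeffding's inequality, the average at stage $l$ deviates from $f(z)$ by at least $s_l/2$ in a given direction with probability at most $\pi_l=\beta8^{-l-2}$. Since $\beta_k\ge\beta8^{-k}$, we have $\sum_{l\ge k}\pi_l\le\beta_k/32$. The test of level $k$ therefore has two properties.

- At every point, it returns the sign opposite to the Bayes class with probability at most $\beta_k/32$.
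- If $|f(z)|\ge s_k$, it returns the Bayes class with probability at least $1-\beta_k/32-\pi_k\ge1/2$.

By the first property, an element of batch $k$ lies in the conflict set of $B^*$ with probability at most $\beta_k/32$. By the Chernoff bound, $B^*$ fails batch $k$ with probability at most $e^{-n_k\beta_k/16}\le\delta4^{-k}$.

Now let $B$ satisfy $P_U(D(B)\cap\{|f|\ge s_k\})>\beta_k$. By the second property, its conflict set has probability at least $\beta_k/2$. Apply (7) with $\eta=\beta_k/2$ and $N=n_k$. Since
$$
H\ln(2en_k/H)\le H\ln(128e/\beta_k)+n_k\beta_k/64,
$$
the right-hand side of (7) is at most $\delta4^{-k}$ for large $C_*$. Outside an event of this probability, every such $B$ has at least $n_k\beta_k/4$ conflicts and fails batch $k$.

Let $\Omega_k$ be the event that all these pairs fail batch $k$, while $B^*$ passes the batches $k,\ldots,K$. Then $\Pr(\Omega_k^c)\le3\delta4^{-k}$. On $\Omega_k$ we have $k_0\le k$, so $\hat B$ passes batch $k$. This proves (i).

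For (ii), split $D$ into $\{|f|<\tau\}$ and the layers $\{s_k\le|f|<2s_k\}$. These cover $D$ because $2s_K>1$. By (i),
$$
\int_D|f|\,dP_U\le\tau P_U(|f|<\tau)+\sum_{k=0}^K2s_k(\beta_k+1_{\Omega_k^c}).
$$
We have $\sum_k2s_k\beta_k\le4\tau\beta$. The variable $\Xi=\sum_k2^{k+1}1_{\Omega_k^c}$ has mean at most $12\delta$. ∎

**Lemma 4.** *Put $\Lambda=\ln(1/\beta)$ and $N^*=\{H+\ln(1/\delta)\}\Lambda^2/(\beta\tau^2)$. Each test uses at most $C\Lambda\tau^{-2}$ labels, and the whole routine uses at most $CN^*$ labels. For $b\in[0,1]$, the expected number of labels is at most*
$$
C_b\,N^*\int\min(1,\tau/|f|)^b\,dP_U .
$$
*Here $C_b$ depends only on $b$ if $b<1$, and $C_b=C\ln^4(e/\tau)$ if $b=1$.*

*Proof.* The stages $K,\ldots,l$ together use at most $C\Lambda\tau^{-2}(l+1)4^{-l}$ labels. Moreover,
$$
n_k\le C\beta^{-1}\Lambda\{H+\ln(1/\delta)\}\,2^k(k+1)^3 .
$$
The first two claims follow, because $\sum_k(k+1)^42^{-k}<\infty$.

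Fix $z$, and put $l=\lfloor\log_2\max(1,|f(z)|/\tau)\rfloor$. If $l>k$, the test of level $k$ continues beyond stage $l$ with probability at most $\pi_l\le4^{-l}$. Its expected cost is therefore at most $C\Lambda\tau^{-2}(l'+1)4^{-l'}$, where $l'=\max(l,k)$. Finally,
$$
\sum_k2^k(k+1)^3(l'+1)4^{-l'}\le C(l+1)^42^{-l}\le C_b\min(1,\tau/|f(z)|)^b .
$$
Integration over $z$ gives the last claim. ∎

### 6.4. General classes: Proof of Theorem 1

We first analyse Procedure I without a limit on the number of labels.

*Step 1: Excess risk.* Whatever happened in earlier rounds, $\mathcal B(w_{j+1})$ contains a pair that fits $G^*$. Hence Lemma 3 applies conditionally on those rounds. By (6) and $P(U_j)\le w_j$,
$$
P(U_j\cap\{|f|<\tau_j\})\le v_j .
$$
The value of $\beta$ in round $j$ satisfies $\beta P(U_j)\le v_j$. Multiply Lemma 3(ii) by $P(U_j)$. This shows that the points classified in round $j$ contribute at most $5\tau_jv_j+12\epsilon w_j$ to the expected excess risk. The points left at the end contribute at most $\epsilon$. By (5), $\mathrm E\,\mathcal E(\hat G)\le C\epsilon$.

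*Step 2: Expected number of labels.* Let $b\in[0,1]$ and $\zeta\in(0,1]$ satisfy $1-\zeta\le b(\kappa-1)$. We claim that
$$
\int_{U_j}\min(1,\tau_j/|f|)^b\,dP\le\zeta^{-1}v_j\,(w_j/v_j)^\zeta.\tag{8}
$$
If $w_j<\Delta$, the left-hand side is at most $w_j=v_j$. Otherwise, by (4) and (6), it is at most
$$
\int_0^{w_j}\min\{1,(\Delta/u)^{b(\kappa-1)}\}\,du\le\int_0^{w_j}(\Delta/u)^{1-\zeta}\,du=\zeta^{-1}\Delta\,(w_j/\Delta)^\zeta .
$$
This proves (8).

In round $j$ we have $H\le Cw_j^{-\rho}$ and $1/\beta\le2+P(U_j)/v_j\le3w_j/v_j$. By Lemma 4 and (8), the expected number of labels in this round, given the earlier rounds, is at most the deterministic quantity
$$
N_j=C\,C_b\,\{w_j^{-\rho}+\ln(1/\epsilon)\}\,(w_j/v_j)^\zeta\ln^2(3w_j/v_j)\,\tau_j^{-2}.
$$
For $b=1$ we may take $C_b=C\ln^4(1/\epsilon)$ in every round, since $\tau_j\ge a_j\epsilon$. Using $w_j^\zeta v_j^{2-\zeta}\le\Delta^{2-\zeta}$, we obtain
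$$
\sum_jN_j\le C\,C_b\,\{S(\zeta)+\ln^8(1/\epsilon)\,\Delta^{2-\zeta}\epsilon^{-2}\}.\tag{9}
$$

Suppose that $\kappa+\rho>2$. If $\rho>1$, take $\zeta=1$ and $b=0$. If $\rho\le1$, take $\zeta\in(0,\rho)$ with $1-\zeta<\kappa-1$, and $b=(1-\zeta)/(\kappa-1)$. In both cases $b<1$ and $\zeta<\rho$, so the second term in (9) is $o(\Delta^{2-\rho}\epsilon^{-2})$. Lemma 1 gives $\sum_jN_j\le C\epsilon^{-\chi}$, with an additional power of $\ln(1/\epsilon)$ if $\rho=2$.

Suppose that $\kappa+\rho\le2$. Take $b=1$ and $\zeta=2-\kappa\in(0,1]$. Then $\chi\le1$ and $\Delta^{2-\zeta}\epsilon^{-2}\asymp1/\epsilon$. Lemma 1 gives $\sum_jN_j\le\epsilon^{-1}\ln^C(1/\epsilon)$.

In every case we can choose $\epsilon$ of the order stated in the theorem so that $\sum_jN_j\le n/3$ and $\epsilon^{-\chi}\le n$.

*Step 3: The budget.* By Lemma 4, each test uses at most $M=C\ln^5(1/\epsilon)\Delta^2\epsilon^{-2}$ labels. Given the earlier rounds, the costs of the tests in round $j$ are independent. Every random variable $V\in[0,M]$ satisfies $\mathrm Ee^{V/M}\le\exp(2\,\mathrm EV/M)$. Conditioning on the rounds successively, we find for the total number $N$ of labels that
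$$
\Pr(N>n)\le\exp\Big(\frac{2\sum_jN_j-n}{M}\Big)\le e^{-n/(3M)}.
$$
Since $n/M\ge c\Delta^{-\rho}/\ln^5(1/\epsilon)$, this is at most $\epsilon$ for large $n$. The excess risk never exceeds $1$, so enforcing the budget increases its expectation by at most $\epsilon$. ∎

### 6.5. Smooth boundaries: Proof of Theorem 2

We may assume that $g$ takes values in $[1/3,2/3]$. To see this, mix $P$ in equal proportions with the uniform laws on the unit cubes directly below and above $\mathcal X$. Give these cubes the deterministic labels $1$ and $-1$, respectively, and rescale the last coordinate. The added observations can be simulated at no cost. The bounds in Assumptions 1 and 4 persist, and the excess risk on the original cube changes by a factor of $3$.

On each dyadic cube $Q$ of side $2^{-j}$, a Taylor polynomial $q_Q^*$ of degree at most $r$ satisfies
$$
\sup_Q|g-q_Q^*|\le w_j.\tag{10}
$$
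The pair $B_{q_Q^*,w_j}$ thus fits $G^*$ within $Q\times[0,1]$. Hence Lemma 3 applies on this column, conditionally on the earlier levels. From the definitions of $T_Q$ and $\beta$, and from $w_{j_0}>2^{-\gamma}/3$, we get
$$
P(T_Q)\le c_3^{-1}2^{\gamma+2}Aw_j|Q|,\qquad \beta P(T_Q)\le c_3w_j|Q|/4.\tag{11}
$$
Write $D_Q=T_Q\cap D(B_{q_Q,w_j})$. Call $Q$ *lost* if $\sup_Q|q_Q-g|>Aw_j$, that is, if the band $q_Q\pm Aw_j$ fails to cover the boundary over $Q$.

**Lemma 5.** *The expected total volume of the lost cubes of level $j$ is at most $Cv_j/w_j$.*

*Proof.* The claim is trivial for $w_j<\Delta$, so let $w_j\ge\Delta$. Call a lost cube *newly lost* if it has level $j_0$ or its parent is not lost. For such a cube $Q$ of level $j$, the set $T_Q$ contains the strip $\{x\in Q,\ |y-g(x)|\le w_j\}$.

The inequality of Brudnyi and Ganzburg [5] implies that
$$
\sup_Q|p|\le\{4(d-1)|Q|/|E|\}^r\sup_E|p|
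$$
for all polynomials $p$ of degree at most $r$ and all $E\subset Q$ of positive measure. By (10), $\sup_Q|q_Q-q_Q^*|>3(8d)^rw_j$. Hence $|q_Q-q_Q^*|>3w_j$ on at least half of $Q$, and there $|q_Q-g|>2w_j$.

Over each such $x$, the set $D_Q$ contains a vertical interval of length $w_j$ adjacent to $g(x)$. Therefore $P(D_Q)\ge c_3w_j|Q|/2$.

On the other hand, by Lemma 3(i) with $k=0$ and by (11),
$$
P(D_Q\cap\{|f|\ge\tau_j\})\le c_3w_j|Q|/4
$$
outside an event of probability at most $3\Delta/(2w_j)$. Outside this event, $Q$ can be newly lost only if
$$
|Q|\le\frac{4}{c_3w_j}\,P\big((Q\times[0,1])\cap\{|f|<\tau_j\}\big).
$$
Sum over $Q$ and use (6). The newly lost cubes of level $j$ then have expected volume at most $C\Delta/w_j$. Every lost cube of level $j$ is contained in a newly lost cube of some level $i\le j$, and $\sum_{i\le j}\Delta/w_i\le C\Delta/w_j$. ∎

*Proof of Theorem 2.* Suppose that a point over $Q$ is classified at level $j$, and wrongly. It lies in $T_Q$, because it was not classified earlier. It lies between the graphs of $g$ and $q_Q$, at vertical distance more than $Aw_j$ from the latter. Hence it belongs to $D_Q$, and $Q$ is lost.

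By Lemma 3(ii) and (11), level $j$ therefore contributes at most
$$
\sum_Q1_{\{Q\text{ lost}\}}\,P(T_Q)\,\tau_j\,(3+\Xi_Q)\le C\tau_jw_j\sum_Q|Q|\,(1_{\{Q\text{ lost}\}}+\Xi_Q)
$$
to the excess risk. Here $\mathrm E\,\Xi_Q\le6v_j/w_j$. By Lemma 5, the expectation of the right-hand side is at most $C\tau_jv_j$. The points not classified at any level have probability at most $2Aw_J/c_3\le C\epsilon$. By (5), $\mathrm E\,\mathcal E(\hat G)\le C\epsilon$.

Level $j$ has $(L/w_j)^\rho$ cubes. By Lemma 4, each of them uses at most $C\ln(3w_j/v_j)\tau_j^{-2}$ labels. The total is at most $CS(0)$, deterministically. Lemma 1 bounds this by $C\epsilon^{-\chi}$ if $\rho\ne2$, and by $C\epsilon^{-\chi}\ln^7(1/\epsilon)$ in all cases. Choosing $\epsilon$ as small as these bounds permit proves the theorem. ∎

### 6.6. Lower bounds: Proof of Theorem 3

*Part (i).* We pass from a global packing to a local one, in the manner of Yang and Barron [24]. Fix $\lambda\ge1$ with $c_1\lambda^{-\rho}\le c_2/2$, and let $w$ be small. By the pigeonhole principle, a single pair in $\mathcal B(\lambda w)$ fits sets $G_1,\ldots,G_N\in\mathcal G$ with pairwise distances at least $w$, where $\ln N\ge c_2w^{-\rho}/2$. Let $\Gamma$ be its gap.

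For $t=c_0(\lambda w)^{\kappa-1}$ or $t=1$, define
$$
f_i=(2\cdot1_{G_i}-1)\,(t1_\Gamma+1_{\Gamma^c}).
$$
Each $f_i$ satisfies Assumption 1, because $t<c_0u^{\kappa-1}$ forces $u>\lambda w\ge P(\Gamma)$. The functions $f_i$ coincide outside $\Gamma$. Let $f_0$ agree with them there and vanish on $\Gamma$.

At any point, the Kullback–Leibler divergence of the label law under $f_i$ from that under $f_0$ is at most the chi-squared divergence, and hence at most $t^21_\Gamma$. The pool has the same law in all these models. By the chain rule, the divergence between complete runs of a procedure is at most $nt^2$.

If $nt^2+\ln2\le(\ln N)/2$, Fano's inequality shows that every estimator of $i$ errs with average probability at least $1/2$. An output with $P(\hat G\triangle G_i)<w/2$ identifies $i$, and $|f_i|\ge t$ everywhere. Therefore $\mathcal R_n\ge tw/4$.

For the first value of $t$ we may take $w=cn^{-1/(2\kappa+\rho-2)}$. For $t=1$ we may take $w=cn^{-1/\rho}$. The larger of the two resulting bounds is of order $n^{-1/\chi}$.

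*Part (ii).* Use noiseless labels, which satisfy Assumption 1. Take $N=4n$ disjoint sets $G_i\in\mathcal G$ with $P(G_i)\ge c_4/N$. For a run with $G^*=\emptyset$, let $p_i$ be the probability that a label in $G_i$ is requested, and let $e_i=\mathrm E\,P_{G_i}(\hat G)$. Then $\sum_ip_i\le N/4$.

If $\sum_ie_i\ge N/4$, the risk at $\emptyset$ is at least $c_4/4$. Otherwise $p_i+e_i\le1/2$ for some $i$. The runs for $\emptyset$ and $G_i$ coincide unless a label in $G_i$ is requested. The risk at $G_i$ is thus at least $P(G_i)(1-p_i-e_i)\ge c_4/(8n)$.

Neither argument used that the requested points come from the pool.

*Part (iii).* For $n$ randomly sampled labels, the divergence in part (i) is at most $n\lambda wt^2$. We may now take $w=cn^{-1/(2\kappa+\rho-1)}$ and $w=cn^{-1/(1+\rho)}$ for the two values of $t$, respectively. ∎

### 6.7. Adaptation: Proof of Theorem 4

We compare candidates on the sets where they disagree, as in Balcan et al. [3].

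**Lemma 6.** *Let $G_1,\ldots,G_M$ be given sets, with $M\le(\ln n)^C$. There is a rule, not depending on $\kappa$ or $c_0$, which uses at most $n/2$ labels and selects a set $\hat G$ such that, under Assumption 1,*
$$
\mathrm E\,\mathcal E(\hat G)\le2\min_i\mathcal E(G_i)+o(n^{-1/\chi}).
$$

*Proof.* Put $n'=\lfloor n/M^2\rfloor$, $\xi=\ln n/\sqrt{n'}$ and $D_{il}=G_i\triangle G_l$. Then
$$
\mathcal E(G_i)-\mathcal E(G_l)=P(D_{il})\,\mu_{il},\qquad \mu_{il}=\mathrm E\{Y(2\cdot1_{G_l}(Z)-1)\mid Z\in D_{il}\}.
$$
Estimate $\mu_{il}=-\mu_{li}$ by a mean $\hat\mu_{il}$ over $n'$ labelled points from $D_{il}$. Set both quantities to zero if $P(D_{il})=0$. Select an index $\hat\imath$ that minimizes $\max_l\hat\mu_{il}$.

By Hoeffding's inequality, all estimates are within $\xi$ of their means, except with probability $M^2e^{-(\ln n)^2/2}$. Suppose that they are, and let $i^*$ minimize $\mathcal E(G_i)$. Then $\max_l\hat\mu_{i^*l}\le\xi$, so $\mu_{\hat\imath i^*}\le2\xi$. By (4),
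$$
\mathcal E(\hat G)\le\mathcal E(G_{i^*})+2\xi P(D_{\hat\imath i^*})\le\mathcal E(G_{i^*})+C\xi\,\mathcal E(\hat G)^{1/\kappa}.
$$
For $\kappa=1$ and large $n$, this gives $\mathcal E(\hat G)\le2\mathcal E(G_{i^*})$. For $\kappa>1$ it gives
$$
\mathcal E(\hat G)\le2\mathcal E(G_{i^*})+C\xi^{\kappa/(\kappa-1)}.
$$
The last term is $o(n^{-1/\chi})$, because $\chi>2-2/\kappa$. ∎

*Proof of Theorem 4.* Let $I=\{0,\ldots,\lceil\ln^2n\rceil\}$. For Procedure I, list all admissible pairs $(\epsilon,\Delta)$ with entries in $\{2^{-i}:i\in I\}$. For Procedure II, also let $c_3$ and the side of the cells in Lemma 2 range over this set. In addition, let $r$ and $L$ range over $I$, and $\gamma$ over $\{i/\ln n:i\in I\}$, omitting inadmissible values.

Each list has $M\le(\ln n)^C$ entries. Run each entry on its own part of the pool with $\lfloor n/(2M)\rfloor$ labels, returning $\emptyset$ if these do not suffice. Then apply Lemma 6.

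For large $n$, the first list contains the tuning used in the proof of Theorem 1 for the reduced budget. This proves the first claim.

The second list contains the true degree $r$, valid constants $L$ and $c_3$, and an exponent $\gamma'\in(\gamma-1/\ln n,\gamma]$, together with the corresponding tuning and cell size. Section 6.5 uses smoothness only through (10), which remains valid with $\gamma'$ in place of $\gamma$. The constants there, and in the second bound of Lemma 1, stay bounded as $\gamma'\to\gamma$. Finally, passing from $\gamma$ to $\gamma'$ changes $\chi$ by $O(1/\ln n)$, and hence changes $n^{-1/\chi}$ by a bounded factor. This proves the second claim. ∎
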